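\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\adj}{\mathsf{adj}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Erd\H{o}s-Hajnal properties for powers of sparse graphs: a short proof]{A short proof of the almost strong Erd\H{o}s-Hajnal property for powers of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bria\'nski, Micek, Pilipczuk, and Seweryn proved that if $A$ and $B$ are vertex sets in a fixed power of a graph from a nowhere dense class, and $|A\cup B|$ is large, then there are disjoint sets $A'\subseteq A$ and $B'\subseteq B$ such that
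\begin{itemize}
 \item $|A'|\ge(1-\eps)|A|$ and $|B'|\ge |B|/|A\cup B|^{\eps}$; and
 \item each vertex of $A'$ is complete or anticomplete to $B'$.
\end{itemize}
We give a short proof that starts from the definition of nowhere denseness and quotes only Ramsey's theorem for graphs. It also gives $|B'|\ge|B|^{1-\eps}$ for all large $B$, regardless of the size of $A$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Powers of sparse graphs.}
A graph class is \emph{nowhere dense}, in the sense of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO11}, if for each $r$ there is a clique that cannot be produced from a subgraph of any of its members by contracting disjoint connected subgraphs of radius at most $r$. The \emph{$d$th power} $G^d$ of a graph $G$ joins every two distinct vertices whose distance in $G$ is at most $d$. Powers of sparse graphs can be dense, and it is natural to ask how much structure they retain.

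One measure of structure is the size of the largest pairs of vertex sets with all edges or no edges between them. For powers of classes of bounded expansion, both sets can be taken of linear size. This is the \emph{strong Erd\H{o}s-Hajnal property}, and it follows from the colorings of Kwon et al.~\cite{KPS20}; see~\cite[Appendix~A]{BMPS}. For nowhere dense classes the property can fail~\cite[Proposition~5]{BMPS}, but Bria\'nski, Micek, Pilipczuk, and Seweryn showed that it almost holds.

\begin{theorem}[{\cite[Theorem~2]{BMPS}}]\label{thm:main}
Fix a nowhere dense class $\Cc$, an integer $d\ge1$, and a real $\eps>0$. For some integer $n_0$, the following is true whenever $G\in\Cc$ and $A,B\subseteq V(G)$ satisfy $|A\cup B|\ge n_0$. There are disjoint sets $A'\subseteq A$ and $B'\subseteq B$ with
\[
|A'|\ge(1-\eps)\cdot|A|\qquad\text{and}\qquad |B'|\ge\frac{|B|}{|A\cup B|^{\eps}},
\]
such that in $G^d$ each vertex of $A'$ is complete or anticomplete to $B'$.
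\end{theorem}

The proof in~\cite{BMPS} first finds large subsets of $A$ and $B$ together with a set $S$ that meets all short paths between them. It then sorts the subset of $B$ by distances to $S$. The set $S$ is obtained from the characterization of nowhere denseness by weak coloring numbers, so its size is bounded only by $|V(G)|^{\eps}$. This has two costs. Bollob\'as's Two Families Theorem is needed to replace $|V(G)|$ by $|A\cup B|$, and the neighborhood complexity theorem of Eickmeyer et al.~\cite{Eickmeyer} is needed to bound the number of classes in the sorting step.

\subsection*{Our results.}
We give an elementary proof of Theorem~\ref{thm:main}. We keep the two-step plan of~\cite{BMPS}, and observe that $S$ can be taken of \emph{constant} size. As in~\cite{BMPS}, we say that $S$ \emph{$d$-separates} $X$ and $Y$ if $S$ meets each $X$--$Y$ path of length at most $d$.

\begin{lemma}\label{lem:sep}
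Fix a nowhere dense class $\Cc$, an integer $d\ge1$, and a real $\eps>0$. For some integer $c$, the following is true whenever $G\in\Cc$ and $A,B\subseteq V(G)$ satisfy $|B|\ge c$. There are disjoint sets $A'\subseteq A$ and $B'\subseteq B$, and a set $S\subseteq V(G)$ that $d$-separates them, with
\[
|A'|\ge(1-\eps)\cdot|A|,\qquad |B'|\ge|B|^{1-\eps},\qquad |S|\le c.
\]
\end{lemma}

This sharpens~\cite[Lemma~3]{BMPS}, where the bounds are $|B'|\ge|B|/|A\cup B|^\eps$ and $|S|\le|A\cup B|^\eps$, and it is also easier to prove. Boundedly many vertex deletions ensure that no ball of a given radius contains much of $A$. We then grow balls around vertices of $B$ to obtain clusters that are far apart, and keep a group of clusters that is close to few vertices of $A$. The number of vertices of $G$ never enters the argument, and Theorem~\ref{thm:main} follows by the pigeonhole principle. Weak coloring numbers, the Two Families Theorem, and neighborhood complexity are not used, nor is the system of ``good pairs'' that forms the core of~\cite{BMPS}.

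The constant bound on $|S|$ also simplifies the extension to First-Order logic ($\FO$). Classical locality now suffices where~\cite{BMPS} uses the bounds on the number of types due to Pilipczuk et al.~\cite{PST18}.

\begin{theorem}[{\cite[Theorem~4]{BMPS}}]\label{thm:fo}
Let $\varphi(x,y)$ be an $\FO$ formula. Theorem~\ref{thm:main} remains true, with $n_0$ depending on $\Cc$, $\varphi$, and $\eps$, if its last condition is replaced by the following one: for each $a\in A'$, the truth value of $\varphi(a,b)$ in $G$ is the same for all $b\in B'$.
\end{theorem}

\subsection*{Other related work.}
Both of our ingredients have a history. The statement about deleting vertices (Lemma~\ref{lem:light}) is a weighted form of a theorem of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite[Theorem~42]{NO16}, who derived it from uniform quasi-wideness. See~\cite[Appendix~A]{Strong26} for a version with a prescribed set of terminals, and Bonnet et al.~\cite{Separability} for a weighted analogue in dense graphs. We prove it directly, by an induction on the radius in the spirit of the standard proof of uniform quasi-wideness. Ball growing (Lemma~\ref{lem:grow}) goes back to Awerbuch~\cite{Awerbuch}, and a two-sided variant appears in~\cite[Claim~3]{BMPS}. Our contribution is to combine these ideas into a short proof with no sparsity theory behind it.

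Ne\v{s}et\v{r}il et al.~\cite{NOPZ} partition powers of sparse graphs into cliques with a sparse quotient. As explained in~\cite[Appendix~A]{BMPS}, this gives a weaker form of Theorem~\ref{thm:main} in which both sets may be sublinear.

Another approach is suggested by the work of Dreier et al.~\cite{Stable}, who combine almost linear neighborhood complexity with Welzl's orders of low crossing number~\cite{Welzl}. These tools are now available in all monadically dependent classes~\cite{Dependent}. Given such an order on $B$, one can cut it into intervals and take for $B'$ an interval that few vertices of $A$ split. That last step is quick, but it rests on two substantial theorems, and our proof needs neither.

\subsection*{Organization.}
Section~\ref{sec:prelim} fixes notation. Lemma~\ref{lem:sep} is proved in Section~\ref{sec:lemma} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:fo}, on which nothing else depends, proves Theorem~\ref{thm:fo}.

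\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For $X\subseteq V(G)$, we write $N^r_G[X]$ for the set of vertices within distance $r$ of some vertex of $X$. The sets $N_G^r[v]=N_G^r[\{v\}]$ are the \emph{$r$-balls} of $G$. A vertex outside $X$ is \emph{complete} to $X$ if it is adjacent to every vertex of $X$, and \emph{anticomplete} to $X$ if it is adjacent to none.

The clique $K_t$ is a \emph{depth-$r$ minor} of $G$ if $G$ has $t$ disjoint connected subgraphs of radius at most $r$, every two of which are joined by an edge. Thus a class $\Cc$ is nowhere dense if for every $r$ there is a $t$ such that $K_t$ is not a depth-$r$ minor of any graph in $\Cc$.

A \emph{weighting} of $G$ is an assignment $\mu$ of nonnegative reals to the vertices, with sum at most $1$. The \emph{weight} of a set $X$ is $\mu(X)=\sum_{v\in X}\mu(v)$. A weighting of $G$ restricts to a weighting of each subgraph.

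By Ramsey's theorem, there is a number $R(p,q)$ such that every graph with at least $R(p,q)$ vertices has a clique of size $p$ or an independent set of size $q$.

\section{Proof of Lemma~\ref{lem:sep}}\label{sec:lemma}

We first make all balls light. The idea is that once the $(r-1)$-balls are very light, only boundedly many vertices can have a heavy $r$-ball.

\begin{lemma}\label{lem:light}
Let $\Cc$ be a nowhere dense class, and let $r\ge0$ and $k\ge1$ be integers. There is an integer $s$ such that for every $G\in\Cc$ and every weighting $\mu$ of $G$, some set $S$ of at most $s$ vertices has the property that every $r$-ball of $G-S$ has weight at most $1/k$.
\end{lemma}

\begin{proof}
We use induction on $r$, for all $k$ at once. For $r=0$, delete the fewer than $k$ vertices of weight greater than $1/k$.

Let $r\ge1$, and choose $t$ so that $K_t$ is not a depth-$r$ minor of any graph in $\Cc$. By induction, there is a set $S_0$ of bounded size such that every $(r-1)$-ball of $H=G-S_0$ has weight at most $1/(4k^2rt^2)$. Call a vertex of $H$ \emph{heavy} if its $r$-ball in $H$ has weight greater than $1/k$. It suffices to show that fewer than $R(t,2k)$ vertices are heavy, for then we obtain $S$ by adding them to $S_0$.

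Call two heavy vertices $u$ and $v$ \emph{linked} if $\mu(N^r_H[u]\cap N^r_H[v])>1/(4k^2)$. Among any $2k$ heavy vertices some two are linked, since otherwise the union of their $r$-balls would have weight at least
\[
2k\cdot\frac1k-\binom{2k}{2}\cdot\frac1{4k^2}>1.
\]
So if there are at least $R(t,2k)$ heavy vertices, then there is a set $T$ of $t$ pairwise linked ones.

We join the pairs of vertices of $T$, one pair at a time, by internally disjoint paths of length at most $2r$ with no inner vertex in $T$. Let $u,v$ be the next pair, and let $Z$ consist of $T$ and the vertices of the paths built so far. Then $|Z|\le t+\binom t2(2r-1)\le rt^2$, so $\mu(N_H^{r-1}[Z])\le1/(4k^2)$. As $u$ and $v$ are linked, there is a vertex
\[
x\in\bigl(N_H^r[u]\cap N_H^r[v]\bigr)\setminus N_H^{r-1}[Z].
\]
Take shortest paths in $H$ from $x$ to $u$ and from $x$ to $v$. All their vertices other than $u$ and $v$ are within distance $r-1$ of $x$, and hence lie outside $Z$. The union of these two paths contains the required $u$--$v$ path.

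Finally, assign each inner vertex of each path to the nearer end of that path, breaking ties arbitrarily. This exhibits $K_t$ as a depth-$r$ minor of $G$, a contradiction.
\end{proof}

Next we pass from light balls to a large set with a light neighborhood. This step works in every graph.

\begin{lemma}\label{lem:grow}
Let $d,k\ge1$ be integers, and let $H$ be a graph with a weighting $\mu$ in which every $2kd$-ball has weight at most $1/k$. Then every nonempty set $X\subseteq V(H)$ has a subset $Y$ with
\[
|Y|\ge\frac{|X|^{1-1/k}}{k}\qquad\text{and}\qquad\mu(N_H^d[Y])\le\frac2k.
\]
\end{lemma}

\begin{proof}
Put $\rho=|X|^{1/k}$. Start with $U=X$, and repeat the following step until $U$ is empty. Pick $v\in U$, and let $U_i=U\cap N_H^{2id}[v]$ for $0\le i\le k$. Since $|U_0|=1$ and $|U_k|\le\rho^k$, some $i<k$ satisfies $|U_{i+1}|\le\rho\,|U_i|$. Declare $U_i$ a \emph{cluster}, and remove $U_{i+1}$ from $U$.

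Each step puts at least a $1/\rho$ fraction of the removed vertices into a cluster, so the clusters contain at least $|X|^{1-1/k}$ vertices in total. Each step also removes from $U$ all vertices within distance $2d$ of the new cluster. Hence the sets $N_H^d[C]$, for clusters $C$, are pairwise disjoint, and each of them lies in a $2kd$-ball. It follows that the numbers $w(C)=\mu(N_H^d[C])$ are at most $1/k$ each and sum to at most $1$.

Go through the clusters in any order and collect them into groups, closing the current group as soon as its sum of $w(C)$ exceeds $1/k$. Every group then has sum at most $2/k$. Fewer than $k$ groups get closed, so there are at most $k$ groups. Let $Y$ be the union of the clusters in a group with the most vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Let $k=\lceil2/\eps\rceil$, and let $s$ be given by Lemma~\ref{lem:light} for $\Cc$, $r=2kd$, and $k$. Since $1/k<\eps$, we can choose $c>s$ so that $(m-s)^{1-1/k}/k\ge m^{1-\eps}$ for all $m\ge c$.

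Given $G$, $A$, and $B$ with $|B|\ge c$, give weight $1/|A|$ to each vertex of $A$ and weight $0$ to all other vertices. Let $S$ be the set provided by Lemma~\ref{lem:light}, and let $H=G-S$. Lemma~\ref{lem:grow}, applied to $H$ and $X=B\setminus S$, gives a set $B'\subseteq B\setminus S$ with
\[
|B'|\ge\frac{(|B|-s)^{1-1/k}}{k}\ge|B|^{1-\eps}\qquad\text{and}\qquad |A\cap N_H^d[B']|\le\frac2k\,|A|\le\eps|A|.
\]
Put $A'=A\setminus N_H^d[B']$. Then $|A'|\ge(1-\eps)|A|$, and $A'$ is disjoint from $B'$. An $A'$--$B'$ path of length at most $d$ cannot lie in $H$, so it meets $S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be given by Lemma~\ref{lem:sep} for $\Cc$, $d$, and $\eps/2$. Set
\[
p=(d+2)^c,\qquad m=\max\{c,\,p^{2/\eps}\},\qquad n_0=\bigl\lceil\max\{m^{1/\eps},\,m+1/\eps\}\bigr\rceil.
\]

Suppose first that $|B|<m$. Then $|B|/|A\cup B|^\eps\le1$ and $|A|\ge1/\eps$. So we may let $B'$ consist of one vertex of $B$ (or be empty, if $B$ is), and take $A'=A\setminus B'$.

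Now suppose that $|B|\ge m$. Lemma~\ref{lem:sep} gives disjoint sets $A'\subseteq A$ and $B_0\subseteq B$, $d$-separated by a set $S$ of size at most $c$, with $|A'|\ge(1-\eps)|A|$ and $|B_0|\ge|B|^{1-\eps/2}$. Color each $b\in B_0$ by the tuple
\[
\bigl(\min\{\dist_G(b,z),\,d+1\}\bigr)_{z\in S}.
\]
There are at most $p\le|B|^{\eps/2}$ colors, so a largest color class $B'$ satisfies
\[
|B'|\ge|B|^{1-\eps}\ge\frac{|B|}{|A\cup B|^\eps}.
\]
Let $a\in A'$, and suppose that $\dist_G(a,b)\le d$ for some $b\in B'$. A shortest $a$--$b$ path contains a vertex $z\in S$, and $\dist_G(z,b)\le d$. Every $b'\in B'$ has the same color as $b$, so
\[
\dist_G(a,b')\le\dist_G(a,z)+\dist_G(z,b')=\dist_G(a,z)+\dist_G(z,b)=\dist_G(a,b)\le d.
\]
Thus in $G^d$, a vertex of $A'$ with a neighbor in $B'$ is complete to $B'$.
\end{proof}

The second case proves the stronger bound announced in the abstract: $|B'|\ge|B|^{1-\eps}$ whenever $|B|\ge m$.

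\section{From distances to formulas}\label{sec:fo}

Only the coloring of $B_0$ has to change. A \emph{marked graph} is a graph with finitely many unary predicates. We use the following well-known form of Gaifman's locality theorem~\cite{Gaifman}; see also~\cite{LocalCW}.

\begin{lemma}\label{lem:gaifman}
For every $\FO$ formula $\psi(x,y)$ of quantifier rank $q$ over marked graphs, there is an integer $p$ with the following property. The vertices of every marked graph can be colored with $p$ colors so that for vertices $u,v$ at distance greater than $2\cdot7^q+1$, the truth value of $\psi(u,v)$ is determined by the color of $u$ and the color of $v$.
\end{lemma}

\begin{proof}
Let $r=7^q$. Gaifman's theorem says that $\psi(x,y)$ is equivalent to a Boolean combination of sentences and of formulas evaluated in the marked subgraph induced by $N^r[x]\cup N^r[y]$. Let $q'$ bound the quantifier rank of the latter formulas. Color each vertex $v$ by its rank-$q'$ type in the marked subgraph induced by $N^r[v]$. The number of such types is bounded in terms of $\psi$. If $\dist(u,v)>2r+1$, then $N^r[u]\cup N^r[v]$ induces the disjoint union of the two balls. The rank-$q'$ type of $(u,v)$ in this union is determined by the two colors, as one sees by playing the Ehrenfeucht--Fra\"iss\'e game separately in the two balls.
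\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
Let $q$ be the quantifier rank of $\varphi$, let $d=2\cdot7^q+1$, and let $c$ be given by Lemma~\ref{lem:sep} for $\Cc$, $d$, and $\eps/2$. Introduce unary predicates $P_i$ and $Q_i$ for $1\le i\le c$, and obtain $\psi$ from $\varphi$ by replacing each adjacency atom $\adj(u,v)$ with
\[
\adj(u,v)\ \vee\ \bigvee_{i=1}^c\Bigl(\bigl(P_i(u)\wedge Q_i(v)\bigr)\vee\bigl(P_i(v)\wedge Q_i(u)\bigr)\Bigr).
\]
The quantifier rank of $\psi$ is still $q$. Let $p$ be given by Lemma~\ref{lem:gaifman} for $\psi$, and define $m$ and $n_0$ from $c$ and $p$ as in Section~\ref{sec:main}. The case $|B|<m$ is unchanged.

For $|B|\ge m$, take $A'$, $B_0$, and $S=\{z_1,\dots,z_\ell\}$ from Lemma~\ref{lem:sep}, where $\ell\le c$. Form a marked graph $G^*$ from $G$ by deleting all edges incident with $S$, letting $P_i$ mark $z_i$, and letting $Q_i$ mark the neighbors of $z_i$ in $G$. For $i>\ell$, both predicates are empty. Then $G\models\varphi(a,b)$ if and only if $G^*\models\psi(a,b)$.

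The sets $A'$ and $B_0$ are disjoint and $d$-separated by $S$, and the vertices of $S$ are isolated in $G^*$. Hence $A'$ and $B_0$ are at distance greater than $d$ in $G^*$. Color $G^*$ as in Lemma~\ref{lem:gaifman}, and let $B'$ be a largest monochromatic subset of $B_0$. Then $|B'|\ge|B_0|/p\ge|B|^{1-\eps}\ge|B|/|A\cup B|^\eps$, and for each $a\in A'$ the truth value of $\varphi(a,b)$ is the same for all $b\in B'$.
\end{proof}

\end{document}
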